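\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\f}{{\bf f}}
\newcommand{\Z}{{\mathbb Z}_+^d}

\title{A Short Proof of Exponential Convergence for\\
Finite Sections of the Carleman Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carleman linearization replaces a nonlinear dynamical system by an infinite
linear system for the monomials of its state. Amini, Zheng, Sun and Motee proved
that, for time-varying analytic vector fields, the finite sections of this system
converge exponentially on an explicit time interval, and for all time under a
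stability condition. We give a short proof of their theorems. The errors in all
monomials, retained and discarded, are measured by a single weighted supremum,
and one integration shows that the discarded monomials determine it. The proof
uses geometric series and Gr\"onwall's inequality, and has no induction over the
blocks of the Carleman matrix. The original estimates are recovered with their
constants. On a finite horizon we also obtain a smaller error bound, for more
initial states and for a longer time.
\end{abstract}

\section{Introduction}

Linear models of nonlinear dynamics are useful in control, verification and
quantum computation only to the extent that their error can be certified. This
paper concerns such certificates for the system
\begin{equation}\label{system}
\dot\x(t)=\f(t,\x(t)),\quad t\ge t_0,\qquad \x(t_0)=\x_0\in{\mathbb R}^d,
\end{equation}
where $\f$ is analytic in $\x$ near the origin. The monomials in $\x(t)$ solve an
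infinite linear system \cite{carleman}. Its finite section of order $N$ keeps the
monomials of degree at most $N$, and the components of degree one form an
approximation $\y_{1,N}(t)$ to $\x(t)$.

For polynomial fields, Forets and Pouly \cite{forets} bounded $\y_{1,N}-\x$ by
backward integration and by generating functions, and Boreale and Collodi
\cite{boreale} did so by a Dyson--Duhamel expansion. For autonomous quadratic
fields vanishing at the origin, Das et al.\ \cite[Proposition 47]{das} give a
brief argument that identifies $\y_{1,N}$ with a partial sum of the homogeneous
expansion of the flow and bounds the terms of that expansion inductively.
Dissipative polynomial systems are treated in \cite{costa,jennings,liu}.

The general time-varying analytic case is due to Amini, Zheng, Sun and Motee
\cite{amini}. Their finite-horizon theorem rests on four lemmas: Schur norm
bounds for the blocks of the Carleman matrix, a bound on the trajectory, a series
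construction of the propagators of the diagonal blocks, and a backward induction
through $N$ coupled integral inequalities. Stirling's formula is then applied to
the coefficients that the induction produces. Their infinite-horizon theorem has
three further lemmas, one of them a second induction. The recent extension by
Chen, Sun and Motee \cite[Theorem 3.1]{chen} has factorial coefficients of the
same kind and the same restriction on the initial state.

We show that the error need not be followed from block to block. Regard each
discarded monomial as being approximated by zero, and give an error of degree $k$
the weight $2^k$, in suitable units. The weighted errors of the discarded
monomials lie under an envelope that grows at the exponential rate $2(N+1)$. The
equations for the retained errors allow growth at rate at most $2N$. Since these
errors start from zero, they cannot reach the envelope. This observation replaces
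the Schur algebra, the propagators, the induction and Stirling's formula. With
another weight, the same argument gives the infinite-horizon theorem.

The ingredients have precedents. Exponentially weighted suprema go back to
Bielecki \cite{bielecki}. Geometric weights in the degree amount to rescaling the
state, a standard step for dissipative systems \cite{costa,jennings,liu}. Closest
to our infinite-horizon argument is a theorem of Wu and Li
\cite[Theorem 2.1]{wuli} on stable quadratic maps in discrete time, where the
errors of all degrees are bounded by powers of the larger fixed point of a scalar
majorant. Our estimate \eqref{all2} is its counterpart in continuous time. The
main point added here is that, by the gap between the rates $2N$ and $2(N+1)$, a
bound of this type holds without any stability, and is strong enough to give the
constants of \cite{amini}.

Section \ref{sec:carleman} describes the finite-section scheme. Section
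\ref{sec:convergence} states the convergence results, Theorems \ref{thm1} and
\ref{thm2}, and Section \ref{sec:example} compares the finite-horizon bounds on
an example. The proofs are in Section \ref{sec:proofs}.

\section{Carleman Linearization and Its Finite Sections}\label{sec:carleman}

Let $\Z$ be the set of $d$-tuples of nonnegative integers and let
${\bf e}_1,\dots,{\bf e}_d$ be the coordinate vectors. For $\alpha\in\Z$ write
$|\alpha|=\alpha_1+\dots+\alpha_d$ and
$\x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$. The components of $\f$ are given
by their Maclaurin series
\[
f_j(t,\x)=\sum_{\gamma\in\Z}f_{j,\gamma}(t)\,\x^\gamma,\qquad 1\le j\le d.
\]
The coefficients need only be measurable in $t$, with solutions understood to be
locally absolutely continuous. We work under the hypothesis of \cite{amini},
which makes the series converge absolutely for $\|\x\|_\infty<R$.

\begin{assum}\label{A1}
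For some $D_0,R>0$,
\[
\sum_{j=1}^d\sum_{|\gamma|=k}|f_{j,\gamma}(t)|\le D_0R^{-k}
\qquad\text{for all } k\ge1 \text{ and } t\ge t_0 .
\]
\end{assum}

By the product rule, a solution of \eqref{system} satisfies
\begin{equation}\label{lift}
\frac{d}{dt}\,\x^\alpha
=\sum_{j=1}^d\alpha_j\sum_{\gamma\in\Z}f_{j,\gamma}(t)\,
\x^{\alpha-{\bf e}_j+\gamma},\qquad |\alpha|\ge1,
\end{equation}
where terms with $\alpha_j=0$ are omitted. This is the \emph{Carleman
linearization} of \eqref{system}. Its \emph{finite section} of order $N$ is the
finite linear system
\begin{equation}\label{section}
\dot y_\alpha
=\sum_{j=1}^d\alpha_j\sum_{\gamma\in\Z}f_{j,\gamma}(t)\,
y_{\alpha-{\bf e}_j+\gamma},\qquad y_\alpha(t_0)=\x_0^\alpha,
\qquad 1\le|\alpha|\le N,
\end{equation}
closed by the conventions
\begin{equation}\label{closure}
y_{\bf 0}=1,\qquad y_\alpha=0\quad\text{for } |\alpha|>N.
\end{equation}
Grouping the unknowns by degree gives the block matrix form used in
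\cite{amini}. The first block is $\y_{1,N}=[y_{{\bf e}_1},\dots,y_{{\bf e}_d}]^T$.

\section{Convergence of the Finite-Section Scheme}\label{sec:convergence}

We begin with a finite time horizon, where no stability is assumed. Part (ii) of
the following theorem is \cite[Theorem 3.1]{amini}. Part (i) is the sharper
estimate that the proof produces.

\begin{theorem}\label{thm1}
Let Assumption \ref{A1} hold, let $\f(t,{\bf 0})={\bf 0}$ for all $t\ge t_0$, and
let $N\ge1$.

{\rm (i)} Let $0<\|\x_0\|_\infty<R/2$ and put
$q(t)=2R^{-1}\|\x_0\|_\infty\,e^{2D_0(t-t_0)/R}$. At every $t\ge t_0$ with
$q(t)\le1$,
\begin{equation}\label{new}
\|\y_{1,N}(t)-\x(t)\|_\infty\le\frac{R}{4N+2}\,q(t)^{N+1}.
\end{equation}

{\rm (ii)} Let $0<\|\x_0\|_\infty<R/e$ and put
\[
\theta=\frac{e-1}{2e-1},\qquad
T^*=\frac{\theta R}{D_0}\ln\frac{R}{e\|\x_0\|_\infty},\qquad
M_0=\|\x_0\|_\infty^{\theta}\,(R/e)^{1-\theta}.
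\]
For $t_0\le t\le t_0+T^*$,
\begin{equation}\label{old}
\|\y_{1,N}(t)-\x(t)\|_\infty\le
\frac{RM_0}{\sqrt{2\pi}\,(R-M_0)}\,N^{-3/2}\,e^{D_0(t-t_0)N/R}
\left(\frac{e\|\x_0\|_\infty}{R}\right)^{\theta N}.
\end{equation}
\end{theorem}

The proof, in Section \ref{sec:proof1}, shows that throughout the range of (ii)
one has $q(t)\le2/e$ and the bound \eqref{new} is the smaller of the two. In
particular, the convergence is still exponential at $t=t_0+T^*$, where
\eqref{old} gives only $O(N^{-3/2})$.

For the infinite horizon the linear part is required to be stable, and a small
drift $\f(t,{\bf 0})$ is allowed.

\begin{assum}\label{A2}
The Jacobian of $\f(t,\cdot)$ at the origin is a constant matrix
${\rm diag}(\lambda_1,\dots,\lambda_d)$ with all $\lambda_j\le-\mu_0<0$, and
$\sum_{j=1}^d|f_{j,{\bf 0}}(t)|\le\nu_0$ for all $t\ge t_0$.
\end{assum}

Put $\eta_0=\nu_0/D_0$ and $\eta_1=R\mu_0/D_0$, so that $0<\eta_1\le1$ by
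Assumption \ref{A1}. The smallness condition on the drift is
\begin{equation}\label{small}
\eta_0\le2+\eta_1-2\sqrt{1+\eta_1},
\end{equation}
or equivalently $\eta_1-\eta_0\ge2\sqrt{\eta_0}$. Under this condition the
polynomial $(1+\eta_1)s^2-(\eta_0+\eta_1)s+\eta_0$ has discriminant
$(\eta_1-\eta_0)^2-4\eta_0\ge0$. Call its roots $\epsilon_1\le\epsilon_0$. Their
product is nonnegative and their sum lies in $(0,1)$, so $\epsilon_1\ge0$ and
$0<\epsilon_0<1$.

\begin{theorem}\label{thm2}
Let Assumptions \ref{A1} and \ref{A2} and condition \eqref{small} hold. Let
$\|\x_0\|_\infty<R\epsilon_0$ and put $M=\max\{\|\x_0\|_\infty,R\epsilon_1\}$.
For all $t\ge t_0$ and $N\ge1$,
\begin{equation}\label{global}
\|\y_{1,N}(t)-\x(t)\|_\infty\le
\frac{\epsilon_0M}{\eta_1(1-\epsilon_0)}\left(\frac{M}{R\epsilon_0}\right)^N.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof2}. Since
$\|\x_0\|_\infty\le\|\x_0\|_2$, the theorem contains \cite[Theorem 3.5]{amini},
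which has the Euclidean norm of $\x_0$ in both the hypothesis and the bound. For
$\nu_0=0$ we have $\epsilon_1=0$ and $\epsilon_0=\eta_1/(1+\eta_1)$, and
\eqref{global} reads
\[
\|\y_{1,N}(t)-\x(t)\|_\infty\le\|\x_0\|_\infty
\left(\frac{(D_0+R\mu_0)\|\x_0\|_\infty}{R^2\mu_0}\right)^N,
\]
which contains \cite[Theorem 3.4]{amini}.

\begin{remark}
Because $y_{\bf 0}=1$, the equation for $\y_{1,N}$ in \eqref{section} includes
the term $\f(t,{\bf 0})$. This term is missing from the system displayed before
\cite[Theorem 3.5]{amini}, but the error equation in the proof given there
presupposes it. It is needed: otherwise $\x_0={\bf 0}$ would give
$\y_{1,N}\equiv{\bf 0}$ for every drift and every $N$.
\end{remark}

\section{A one-dimensional example}\label{sec:example}

The unstable equation $\dot x=x/(1+x^2)$, one of the test cases in \cite{amini},
satisfies Assumption \ref{A1} with $D_0=R=1$. Take $t_0=0$ and $x_0=0.1$. The
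estimate \eqref{old} applies up to $T^*\approx0.504$, and \eqref{new} applies up
to $\frac12\ln5\approx0.805$. At $t=T^*$ the two bounds are approximately
$0.114\,N^{-3/2}$ and $0.5486^{N+1}/(4N+2)$. For $N=10$ these are about
$3.6\times10^{-3}$ and $3.2\times10^{-5}$.

\section{Proofs of the main theorems}\label{sec:proofs}

Write $\|\cdot\|$ for $\|\cdot\|_\infty$. Replacing $t$, $\x$, $y_\alpha$,
$f_{j,\gamma}$ by $D_0(t-t_0)/R$, $\x/R$, $y_\alpha/R^{|\alpha|}$,
$R^{|\gamma|}f_{j,\gamma}/D_0$ preserves \eqref{system}, \eqref{section} and the
claimed estimates. We may therefore assume that
\[
t_0=0,\qquad D_0=R=1 .
\]
Define the error $u_\alpha=y_\alpha-\x^\alpha$ for \emph{every} $\alpha\in\Z$. By
\eqref{closure}, $u_{\bf 0}=0$ and $u_\alpha=-\x^\alpha$ for $|\alpha|>N$.
Subtracting \eqref{lift} from \eqref{section} gives
\begin{equation}\label{error}
\dot u_\alpha=\sum_{j=1}^d\alpha_j\sum_{\gamma\in\Z}f_{j,\gamma}(t)\,
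u_{\alpha-{\bf e}_j+\gamma},\qquad u_\alpha(0)=0,\qquad1\le|\alpha|\le N.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\begin{proof}[Proof of {\rm (i)}]
Here $q(t)=2\|\x_0\|e^{2t}$. Define $T>0$ by $q(T)=1$. On the cube
$\|\x\|\le1/2$ we have $\|\f(t,\x)\|\le\sum_{k\ge1}\|\x\|^k\le2\|\x\|$. By
Gr\"onwall's inequality, $\|\x(t)\|\le q(t)/2$ until the solution first meets the
boundary of the cube. That cannot happen before time $T$, so the bound holds on
$[0,T]$.

Consider
\[
K=\sup_{\alpha\in\Z}\ \sup_{0\le t\le T}\
\frac{2^{|\alpha|}\,|u_\alpha(t)|}{q(t)^{N+1}} .
\]
For $|\alpha|>N$ the quotient is at most $q(t)^{|\alpha|-N-1}\le1$. Only finitely
many continuous functions remain, so $K<\infty$. For $1\le|\alpha|\le N$, the
terms of \eqref{error} with $|\gamma|=k$ involve errors of degree
$|\alpha|-1+k$, and Assumption \ref{A1} gives
\[
2^{|\alpha|}|\dot u_\alpha|\le|\alpha|\sum_{k\ge1}2^{1-k}\,Kq^{N+1}
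\le2NKq^{N+1}.
\]
As $\int_0^tq(s)^{N+1}ds\le q(t)^{N+1}/(2N+2)$, the quotient for such $\alpha$ is
at most $NK/(N+1)$. Thus $K\le\max\{1,NK/(N+1)\}$, which forces $K\le1$.

Now take $|\alpha|=1$ in \eqref{error} and apply $K\le1$ to the terms with
$|\gamma|\ge2$. The vector ${\bf u}=\y_{1,N}-\x$ satisfies ${\bf u}(0)={\bf 0}$
and
\[
\|\dot{\bf u}\|\le\|{\bf u}\|+\sum_{k\ge2}2^{-k}q^{N+1}
=\|{\bf u}\|+\tfrac12\,q^{N+1}.
\]
By Gr\"onwall's inequality,
\[
\|{\bf u}(t)\|\le\frac12\int_0^te^{t-s}q(s)^{N+1}\,ds
\le\frac{q(t)^{N+1}}{4N+2},\qquad 0\le t\le T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
It remains to compare constants. By definition $e\|\x_0\|=e^{-T^*/\theta}$ and
$eM_0=e^{-T^*}$, so the right side of \eqref{old} is at least
$M_0e^{N(t-T^*)}/(\sqrt{2\pi}\,N^{3/2})$. Since $1/\theta>5/2$ and $t\le T^*$,
\[
q(t)\le\frac2e\,e^{2t-5T^*/2}\le\frac2e\,e^{t-T^*}e^{-T^*/2}\le\frac2e .
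\]
Hence (i) applies, and $N+1\ge2$ gives
\[
\frac{q(t)^{N+1}}{4N+2}
\le\frac{(2/e)^{N+1}}{4N}\,e^{N(t-T^*)}e^{-T^*}
=\frac{(2/e)^N}{2N}\,M_0e^{N(t-T^*)}
\le\frac{M_0e^{N(t-T^*)}}{\sqrt{2\pi}\,N^{3/2}} .
\]
The last step is the inequality $(e/2)^{2N}\ge\pi N/2$. It follows from
$e^s\ge es$ with $s=2N(1-\ln2)$, because $2e(1-\ln2)>1.6>\pi/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:proof2}

The three steps of the proof of Theorem \ref{thm1}(i) are repeated with the
radius $\epsilon_0$ in place of $1/2$.

\begin{proof}
After normalization, $\nu_0=\eta_0$ and $\mu_0=\eta_1$. The function
\[
g(s)=\eta_0-\eta_1s+\frac{s^2}{1-s}
=\frac{(1+\eta_1)(s-\epsilon_1)(s-\epsilon_0)}{1-s},\qquad0\le s<1,
\]
satisfies $g(\epsilon_0)=0$ and $g(M)\le0$. Let $w=\|\x\|$. At almost every time,
$\dot w=\pm\dot x_j$ for an index and a sign with $w=\pm x_j$, and so
$\dot w\le g(w)$ by Assumptions \ref{A1} and \ref{A2}. Let $L$ be a Lipschitz
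constant of $g$ on $[0,(1+M)/2]$. While $w$ stays in that interval,
$v=\max\{w-M,0\}$ satisfies $\dot v\le Lv$ almost everywhere and $v(0)=0$, so
$v=0$. Hence the solution exists for all $t\ge0$, and
$\|\x(t)\|\le M\le\epsilon_0$.

Fix $T>0$ and consider
\[
K=\sup_{\alpha\in\Z}\ \sup_{0\le t\le T}\ \epsilon_0^{-|\alpha|}|u_\alpha(t)|.
\]
The indices with $|\alpha|>N$ contribute at most $\delta=(M/\epsilon_0)^{N+1}$,
so $K<\infty$. For $1\le k=|\alpha|\le N$, write \eqref{error} as
$\dot u_\alpha=(\sum_j\alpha_j\lambda_j)u_\alpha+h_\alpha$, where $h_\alpha$
collects the terms with $|\gamma|\ne1$. Then $\sum_j\alpha_j\lambda_j\le-k\eta_1$
and, because $g(\epsilon_0)=0$,
\begin{equation}\label{h}
|h_\alpha|\le k\epsilon_0^{k-1}
\Big(\eta_0+\frac{\epsilon_0^2}{1-\epsilon_0}\Big)K=k\eta_1\epsilon_0^kK .
\end{equation}
Consequently
\begin{equation}\label{voc}
|u_\alpha(t)|\le\int_0^te^{-k\eta_1(t-s)}|h_\alpha(s)|\,ds
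\le(1-e^{-N\eta_1T})\,\epsilon_0^kK,\qquad 0\le t\le T.
\end{equation}
Thus $K\le\max\{\delta,(1-e^{-N\eta_1T})K\}$, which forces $K\le\delta$. As $T$
was arbitrary,
\begin{equation}\label{all2}
|u_\alpha(t)|\le\epsilon_0^{|\alpha|}\,(M/\epsilon_0)^{N+1}
\qquad\text{for all }\alpha\in\Z\text{ and }t\ge0 .
\end{equation}

Finally let $|\alpha|=1$. In this case the drift multiplies $u_{\bf 0}=0$, so
$\eta_0$ drops out of the first bound in \eqref{h} and
$|h_\alpha|\le\epsilon_0^2\delta/(1-\epsilon_0)$. The first inequality in
\eqref{voc} gives $|u_\alpha(t)|\le\epsilon_0^2\delta/(\eta_1(1-\epsilon_0))$,
which is \eqref{global}.
\end{proof}

\section{Conclusion and discussion}

The three convergence theorems of \cite{amini} follow from an inequality of the
form $K\le\max\{\delta,cK\}$ with $c<1$, where $K$ is a weighted supremum of all
monomial errors and $\delta$ bounds the discarded ones. On a finite horizon the
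factor $c=N/(N+1)$ comes from the gap between two growth rates, and on the
infinite horizon $c$ comes from the damping. The degrees are never treated in
succession, so it does not matter that a drift destroys the triangular form of
the Carleman matrix. The radius $R/2$ in Theorem \ref{thm1}(i) was chosen for
simple arithmetic, and we do not claim that it or the resulting time range is
optimal.

\end{document}
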